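\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{nnthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{nndefi}{Definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{nnrema}{Remark}
\newtheorem*{quest}{Question}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\call}{\mathcal L}
\newcommand{\hL}{\hat{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent{\sl #1}}

\title{Vanishing Cycles and Foliated Shells via Areas of Discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ivashkovich's theorem that a holomorphic foliation by curves on a compact complex manifold, tamed by a pluriclosed form, has a vanishing cycle exactly when it has a foliated shell. No extension theorem for mappings into the manifold is used. Singular foliations are reduced to the classical theory of compact cycles. An example shows that on a non-compact disc-convex manifold a shell need not come from a vanishing cycle.
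\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction.}

\subsection{Vanishing cycles and foliated shells}
Let $\call$ be a holomorphic foliation by curves on a connected complex manifold $X$ of dimension $n+1$. Assume for now that $X$ is compact and $\call$ is smooth. Write $\call_z$ for the leaf through $z$. A \emph{transversal} is a locally closed smooth hypersurface $D$ transverse to $\call$, and $\call_D=\bigcup_{z\in D}\call_z$ is the \emph{cylinder} over it. A loop in a leaf is a \emph{vanishing cycle} if it is not null-homotopic in that leaf but is a uniform limit of loops which lie in leaves and are null-homotopic there.

Denote by $\Delta_r$ the disc of radius $r$ in $\cc$, put $\Delta=\Delta_1$, and let $B$ be the boundary of $\Delta^2$. The domain
\[
B^\eps=\{(t,s)\in\cc^2:\ 1-\eps<\max(|t|,|s|)<1+\eps\}
\]
is foliated by the curves $t=\mathrm{const}$.

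\begin{nndefi}[\cite{Iv2}]
A \emph{foliated shell} is given by a holomorphic immersion $h:B^\eps\to X$ sending leaves to leaves, such that:

1) $h(t,\cdot)$ imbeds the annulus $\{1-\eps<|s|<1+\eps\}$ for all but finitely many $t\in\Delta_{1+\eps}$;

2) $h(B)$ is not homologous to zero in $X$.
\end{nndefi}

A smooth real $(1,1)$-form $\omega$ \emph{tames} $\call$ if it is positive on the leaves. It is \emph{pluriclosed} if $dd^c\omega=0$. Our aim is a simple proof of the main theorem of \cite{Iv2}.

\begin{nnthm}[Ivashkovich]\label{main}
Suppose that $X$ is compact and that $\call$ is smooth and tamed by a pluriclosed form. For every transversal $D$ the following are equivalent:

{\sl i)} there is a vanishing cycle in a leaf of $\call_D$;

{\sl ii)} there is a foliated shell in $\call_D$.
\end{nnthm}

\subsection{Singular foliations and non-compact manifolds}
Now allow $\call$ to have a singular set $\Sigma$, of codimension at least two. Put $X^0=X\setminus\Sigma$ and write $\call^0_z$ for the leaves in $X^0$. Shells are required to lie in $X^0$. Taming now means that over each compact subset of $X$ the form $\omega$ dominates a Hermitian metric of $X$ along the leaves. Compactness is weakened to \emph{disc-convexity}: the closed holomorphic discs tangent to $\call$ whose boundaries lie in a given compact set all lie in some compact set. Vanishing cycles are replaced by \emph{essential} vanishing cycles in the completed holonomy leaves $\hL_z$, see Subsection \ref{ends}.

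\begin{nnthm}\label{sing}
Let $(X,\call)$ be disc-convex and tamed by a pluriclosed form $\omega$.

{\rm (a)} If $\hL_{z^0}$ contains an essential vanishing cycle, then every transversal $D\ni z^0$ contains an imbedded disc $\delta\ni z^0$ such that $\bigcup_{z\in\delta}\call^0_z$ contains a foliated shell. This shell satisfies $\int_Bd^ch^*\omega\ne0$.

{\rm (b)} Assume that $X$ is compact, or that no leaf $\call^0_z$ is isomorphic to $\pp^1$. Then every foliated shell meets a leaf $\call^0_z$ such that $\hL_z$ contains an essential vanishing cycle.
\end{nnthm}

\begin{nnrema}
Part (a) is the implication (i)$\Rightarrow$(ii) of \cite[Theorem 3.1]{Iv2}. The converse is stated there for all disc-convex $X$ and for the given leaf $\hL_{z^0}$. In that generality it is false, as we show in Section \ref{exmp}. Part (b) is the corrected converse. Like the argument in \cite{Iv2}, it produces a vanishing cycle in some leaf met by the shell.
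\end{nnrema}

\subsection{The method and earlier work}
The proof in \cite{Iv2}, which is the only one we know in all dimensions, passes through an extension theorem for meromorphic maps from generalized Hartogs figures. That theorem rests on Gromov compactness for discs, on Banach analytic spaces of stable curves and on the arguments of \cite{Iv1}. Brunella had treated the K\"ahler case, see \cite{Br2}, and he treated surfaces in \cite{Br3}.

We work only with discs which are already present in the leaves. For a smooth foliation a bound on their area gives a bound on their diameter, so they cannot disappear unless the area tends to infinity. Up to a smooth term the area is pluriharmonic, and hence the discs disappear only over a pluripolar set. Compactness of univalent functions then puts the surrounding discs into the standard form $B^\eps$. For a singular foliation we add one construction. We cap the discs off to \emph{compact} curves in an auxiliary manifold, after which the ordinary cycle space applies.

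Several ingredients are borrowed. The area function and its relation to the periods of $d^c\omega$ come from \cite{Iv1,Iv2,Br3}. The holonomy cylinder is due to Suzuki \cite{Sz}. Vanishing ends and the passage to simple loops are due to Brunella \cite{Br1,Br2}. As we recall it, the idea of closing discs up to spheres and applying Koebe's compactness is also his, from the extension lemma in \cite[\S3]{Br2}. Bounding diameter by area is a standard device in foliation theory. Our last use of Remmert's theorem follows \cite[\S1]{Iv1}, where it is applied to a specially constructed space of non-compact cycles.

\subsection{The structure of the paper}
Section 2 contains four lemmas on discs in leaves. Section 3 completes the proof of Theorem \ref{main}, and reduces Theorem \ref{sing} to Proposition \ref{key}. Section 4 proves that proposition for singular foliations. Section 5 contains the example. A reader interested only in Theorem \ref{main} may take $X^0=X$ and $\hL_z=\hL^0_z$, and skip Subsection \ref{ends} and Section 4.

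\section{Collars and Discs.}

In Sections 2--4 the pair $(X,\call)$ is disc-convex and $\omega$ is a pluriclosed taming form.

\subsection{Standard facts}
We need three facts about a Riemann surface $R$.

\smallskip
(T1) A null-homotopic simple closed curve in $R$ bounds a disc \cite{E}.

(T2) If $N\subset R$ is a compact connected subsurface, the kernel of $\pi_1(N)\to\pi_1(R)$ is normally generated by the boundary curves of $N$ which are null-homotopic in $R$.

(T3) A holomorphic immersion $\bar\Delta\to R$ which is injective on $\partial\Delta$ is an imbedding.

\smallskip
For (T2), add to $N$ the complementary components which are discs. Unless the result is simply connected, its boundary curves are $\pi_1$-injective on both sides, and van Kampen's theorem applies. For (T3) with $R=\pp^1$, attach to $\bar\Delta$ the disc on the other side of the boundary curve. This gives an unramified covering of $\pp^1$, hence a bijection. For other $R$ the universal cover is a plane domain. By the argument principle a lift of the immersion is a bijection onto a closed Jordan domain, and this domain is a lift of the disc in (T1).

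From potential theory \cite{K,R} we use the following. Holomorphic functions that are locally bounded, and plurisubharmonic (psh) functions that are locally bounded above, extend across closed pluripolar sets. A countable union of locally pluripolar subsets of a ball lies in the $-\infty$ set of one psh function $v\not\equiv-\infty$. A polar subset of $\cc$ misses almost every circle with a given centre.

\subsection{The holonomy cylinder and collars}
Let $D\subset X^0$ be a transversal. Continue the local projection onto $D$ along all paths in the leaves which start on $D$. The resulting germs of first integrals form an open subset $\hL^0_D$ of the \'etal\'e space of holomorphic maps from $X^0$ to $D$. By the identity theorem it is a Hausdorff complex manifold. Taking the base point of a germ defines a local biholomorphism $p:\hL^0_D\to X^0$, and taking its value defines a submersion $\pi:\hL^0_D\to D$. The fibre $\hL^0_z=\pi^{-1}(z)$ is the holonomy covering of $\call^0_z$. We measure lengths and areas in the fibres by $\eta=p^*\omega$.

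\begin{defi}
A \emph{collar} is an open holomorphic imbedding $V\times A\subset\hL^0_D$ over a coordinate ball $V\subset D$, where $A=\{1/\rho<|w|<\rho\}$. Its \emph{cores} are the curves $\gamma_z=\{z\}\times\{|w|=1\}$. The side $|w|<1$ is called \emph{inner}. We denote by $U$ the set of $z\in V$ for which $\gamma_z$ bounds a disc $\Omega_z\subset\hL^0_z$ on its inner side.
\end{defi}

Every simple closed curve in a fibre is isotopic to a core of a collar. Indeed, take an annulus around it in the fibre. A Stein submanifold has a Stein neighbourhood \cite{Si}, so the coordinate $w$ of the annulus extends to a neighbourhood, and $(\pi,w)$ is a chart near a smaller annulus. Replacing $w$ by $1/w$ exchanges the two sides.

By integrating lifts of the coordinate vector fields of $D$ one gets:

\smallskip
(P) A compact subsurface $N\subset\hL^0_z$ extends to a smooth imbedding $V'\times N\subset\hL^0_D$ over a small ball $V'\ni z$. It can be chosen to agree with finitely many disjoint collars near their cores.

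\smallskip
In particular $U$ is open, and the discs $\bar\Omega_z$ form a smooth fibre bundle over $U$.

\begin{lem}\label{closed}
Let $z_k\in U$ converge to $z\in V$. If the discs $\Omega_{z_k}$ have bounded area and their images under $p$ lie in a compact set $K\subset X^0$, then $z\in U$.
\end{lem}

\begin{proof}
Cover $K$ by finitely many flow boxes. We find $r,c>0$ such that each ball of radius $r$ in a fibre, centred in $p^{-1}(K)$, has area at least $c$. Suppose that a point of $\Omega_{z_k}$ is at distance $d$ from $\gamma_{z_k}$. Along a shortest path to $\gamma_{z_k}$ we can place $\lfloor d/2r\rfloor$ disjoint balls of radius $r$ inside $\Omega_{z_k}$. So $d$ is bounded independently of the point and of $k$.

Take any points $\xi_k\in\Omega_{z_k}$, and join $\gamma_{z_k}$ to $\xi_k$ inside $\bar\Omega_{z_k}$ by paths of bounded length. By the Arzel\`a--Ascoli theorem we may assume that their initial points converge in the collar and that their projections converge to a path in $K$. This path lies in a leaf, so it lifts to $\hL^0_z$, and our paths converge to the lift. Thus $(\xi_k)$ has a convergent subsequence.

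It follows that $\bigcup_k\Omega_{z_k}$ is relatively compact in $\hL^0_D$. Choose a compact subsurface $N\subset\hL^0_z$ whose interior contains $\gamma_z$ and all limit points of the discs. Then $\Omega_{z_k}\subset\{z_k\}\times N$ for large $k$, and (P) carries this disc to an inner disc bounded by $\gamma_z$.
\end{proof}

\begin{lem}\label{inj}
Let $A'\subset A$ be compact and $z^0\in V$. Then $p$ is injective on $\{z\}\times A'$ for all $z$ near $z^0$ outside a proper analytic set.
\end{lem}

\begin{proof}
Since $p$ is locally injective, the pairs $w\neq w'$ in $A'$ with $p(z^0,w)=p(z^0,w')$ form a compact set, and for $z$ near $z^0$ all coincidences occur near such pairs. Each pair represents two different germs $\sigma,\sigma'$ of first integrals at one point of $X^0$. So $\sigma'=g\circ\sigma$ for a germ $g\ne\mathrm{id}$ of an automorphism of $(D,z^0)$. A coincidence near this pair forces $g(z)=z$. By compactness finitely many $g$ suffice.
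\end{proof}

\subsection{The area function}
Fix a smooth function $\chi(|w|)$ with values in $[0,1]$, equal to $1$ near $|w|=1/\rho$ and to $0$ on a neighbourhood of $\{|w|\ge1\}$. Extend it by $1$ to the rest of the discs $\Omega_z$, and put
\[
a(z)=\int_{\Omega_z}\chi\eta\ \ge0,\qquad z\in U.
\]
This differs from the area of $\Omega_z$ by a function which is smooth on all of $V$.

Let $\delta\Subset V$ be a round disc in a complex line, with $\partial\delta\subset U$. We associate with it the $3$-cycle
\[
Z_\delta=\bigcup_{z\in\bar\delta}\gamma_z\ \cup\bigcup_{z\in\partial\delta}\Omega_z,
\]
oriented like the boundary of a bidisc.

\begin{lem}\label{area}
There is a smooth function $b$ on $V$ such that $u=b-a$ is pluriharmonic on $U$. Moreover,
\begin{equation}\label{flux}
\int_{Z_\delta}d^c\eta=-\int_{\partial\delta}d^cu .
\end{equation}
\end{lem}

\begin{proof}
As $dd^c\eta=0$, the closed form $dd^c(\chi\eta)$ vanishes where $\chi$ is locally constant. So it is supported in the collar, properly over $V$. Its integral along the fibres is a closed real $(1,1)$-form on the whole ball $V$, which we write as $dd^cb$. Integration along the fibres commutes with $d$ and $d^c$, so $dd^ca=dd^cb$ on $U$.

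For the same reason $\int_{Z_\delta}d^c(\chi\eta)=\int_{\partial\delta}d^ca$. The form $(1-\chi)\eta$ lives in the collar, where Stokes' formula gives
\[
\int_{Z_\delta}d^c\big((1-\chi)\eta\big)=-\int_{\delta\times A}dd^c(\chi\eta)=-\int_{\partial\delta}d^cb .
\]
Adding the two identities we get \eqref{flux}.
\end{proof}

\subsection{The sewing coordinate}\label{sew}
Consider a holomorphic family of discs with a product neighbourhood $\{(z,w):w\in A\}$ of its boundary, for example the family $\Omega_z\cup(\{z\}\times A)$, $z\in U$. Sew the disc $\{1/\rho<|w|\le\infty\}$ to each fibre along $A$. We obtain a holomorphic family of spheres. Each of them has a unique global coordinate $\zeta$ which on the added disc has the form
\[
\zeta=\phi_z(w)=w+O(1/w),\qquad w\to\infty .
\]
A proper holomorphic submersion with fibres $\pp^1$ is locally trivial \cite{FG}, so $\zeta$ is holomorphic on the total space.

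Let $\mathcal F$ be the class of univalent functions on $\{1/\rho<|w|\le\infty\}$ with this normalization. By the area theorem and Hurwitz's theorem, $\mathcal F$ is compact for locally uniform convergence.

\begin{lem}\label{koebe}
If $V\setminus U$ is pluripolar, then $\phi_z(w)$ extends holomorphically to all $z\in V$, and $\phi_z\in\mathcal F$ for every $z$.
\end{lem}

\begin{proof}
Since $\mathcal F$ is compact, $\phi_z(w)-w$ is locally bounded and therefore extends. Since $U$ is dense, each new $\phi_z$ is a limit of elements of $\mathcal F$.
\end{proof}

\subsection{Vanishing ends}\label{ends}
We recall the notions used in Theorem \ref{sing}, following \cite{Br2} and \cite[\S3]{Iv2}. A \emph{filling} of a collar over $V'\subset V$ is a holomorphic family of discs $W\to V'$, having $V'\times A$ as a neighbourhood of its boundary $|w|=\rho$, together with a meromorphic extension $W\dashrightarrow X$ of $p$. The extension must be a foliated immersion outside its indeterminacy set.

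A closed subset of $\hL^0_z$ isomorphic to $\bar\Delta\setminus\{0\}$ is a \emph{vanishing end} if it lies on the inner side of a collar along its boundary, and this collar has a filling near $z$ whose fibre over $z$ contains exactly one indeterminacy point. Adding one point for each vanishing end gives the \emph{completed holonomy leaf} $\hL_z$.

An \emph{essential vanishing cycle} is a loop in $\hL^0_{z^0}$ which is not null-homotopic in $\hL_{z^0}$ but is a uniform limit of loops null-homotopic in $\hL_{z_k}$, for some $z_k\to z^0$. This notion does not depend on the transversal through $z^0$.

\section{Vanishing Cycles and Foliated Shells.}

\subsection{Where the discs disappear}
For a given collar let $\hat U\supset U$ be the set of $z\in V$ for which $\gamma_z$ bounds a disc in $\hL_z$ on its inner side.

\begin{prop}\label{key}
{\rm (a)} Each point of $\hat U$ has a neighbourhood $V'\subset\hat U$ over which these discs, together with the collar, form a filling. The set $V'\setminus U$ lies in a proper analytic subset of $V'$.

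{\rm (b)} If $U\ne\emptyset$, then $V\setminus U$ is pluripolar.

{\rm (c)} If $U\ne\emptyset$ and $a$ is bounded on $U$ near a point $z^0\in V$, then $z^0\in\hat U$.
\end{prop}

\begin{proof}[Proof for smooth foliations]
Here $\hat U=U$. Part (a) follows from (P), the filling being an open subset of $\hL^0_D$ with the holomorphic map $p$. By compactness of $X$, or by disc-convexity, Lemma \ref{closed} shows that $a\to+\infty$ at every point of $V\cap\partial U$. Therefore $u$, extended by $-\infty$ outside $U$, is upper semicontinuous and psh on $V$. This proves (b). In particular $U$ is dense, and (c) follows as well.
\end{proof}

The singular case is proved in Section 4. The rest of the present section applies to both cases.

\subsection{Construction of a shell}

\begin{lem}\label{shell}
Suppose that $U\neq\emptyset$ and $z^0\in V\setminus\hat U$. Then there is a foliated shell $h$ with $\int_Bd^ch^*\omega\ne0$, lying in the leaves through an imbedded disc in $V$ centred at $z^0$.
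\end{lem}

\begin{proof}
By Proposition \ref{key}(b) the function $u\le b$ extends to a psh function on $V$, and Lemma \ref{koebe} applies. Fix a closed annulus $A'\subset A$ with the unit circle in its interior. Choose a line $\ell$ through $z^0$ which meets $V\setminus U$ in a polar set and is not contained in the analytic set of Lemma \ref{inj}. Let $z$ also denote an affine coordinate on $\ell$ vanishing at $z^0$. There are arbitrarily small discs $\delta=\{|z|<r\}\subset\ell$ with $\partial\delta\subset U$.

\step{Step 1. The period \eqref{flux} is not zero.}
Suppose that $\int_{\partial\delta}d^cu=0$. The form $d^cu$ is closed on $U$, so the same holds for all nearby parallel discs $\delta'$. On each $\delta'$ the subharmonic function $u$ has zero Riesz mass. Hence it is harmonic, and bounded by its values on $\partial\delta'$. These discs sweep out a neighbourhood of $z^0$, so $a$ is bounded near $z^0$. This contradicts Proposition \ref{key}(c).

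\step{Step 2. Straightening.}
Let $\tau$ be a Riemann map of $\Delta$ onto the interior of the real analytic Jordan curve $\phi_0(\{|w|=1\})$. For small $\eps$ it is univalent near $\bar\Delta_{1+\eps}$ and maps $\{1-\eps\le|s|\le1+\eps\}$ into the interior of $\phi_0(A')$. If $r$ is small, the same is true with $\phi_z$ in place of $\phi_0$ for all $z\in\ell$ with $|z|<2r$. Fix such an $r$ with $\partial\delta\subset U$. Then decrease $\eps$ so that $rt\in U$ whenever $1-\eps<|t|<1+\eps$.

For $(t,s)\in B^\eps$ let $H(t,s)\in\hL^0_{rt}$ be the point with sewing coordinate $\zeta=\tau(s)$. If $|s|>1-\eps$, this is the point $(rt,\phi_{rt}^{-1}(\tau(s)))$ of the collar. If $|t|>1-\eps$, the point exists in $\Omega_{rt}\cup(\{rt\}\times A)$ for all $s\in\Delta_{1+\eps}$. Indeed, the connected set $\phi_{rt}(\{|w|\ge\rho\})$ contains $\infty$ and misses the image of the annulus under $\tau$, so it misses $\tau(\Delta_{1+\eps})$.

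Thus $h=p\circ H$ is a foliated holomorphic immersion of $B^\eps$ into $X^0$. For small $r$ it satisfies condition 1) by Lemma \ref{inj}. The cycles $H(B)$ and $Z_\delta$ differ by a deformation of the curves $\gamma_z$ inside the collar. Hence $\int_Bd^ch^*\omega\ne0$ by Step 1. Since $d^c\omega$ is closed on $X$, condition 2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sing}(a)]
Let $\gamma\subset\hL^0_{z^0}$ be an essential vanishing cycle, approximated by loops null-homotopic in $\hL_{z_k}$. Take a compact connected subsurface $N\subset\hL^0_{z^0}$ with $\gamma$ in its interior, and move it into the nearby fibres by (P). For large $k$ the approximating loop is homotopic to $\gamma$ in $N$. By (T2), $\gamma$ lies in the normal closure of those boundary curves of $N$ which become null-homotopic in $\hL_{z_k}$. Passing to a subsequence, we may assume that this set of curves does not depend on $k$. At least one of them is not null-homotopic in $\hL_{z^0}$, because $\gamma$ is not.

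Take a collar along this curve. By (T1) its cores $\gamma_{z_k}$ bound discs, and we may assume that infinitely many of these discs are inner. So $\hat U\ne\emptyset$ and $z^0\notin\hat U$. By Proposition \ref{key}(a) we have $U\neq\emptyset$, and Lemma \ref{shell} applies.
\end{proof}

\subsection{The converse}
A curve on a sphere bounds a disc on each side. The next lemma takes care of this ambiguity.

\begin{lem}\label{spheres}
If $X$ is compact, all leaves $\call^0_x$ isomorphic to $\pp^1$ have the same area.
\end{lem}

\begin{proof}
Let $\mathcal R$ be the union of these leaves, and suppose that it is not empty. Note that $\call^0_x$ is a sphere if and only if $\hL^0_x$ is, and that the two then coincide. By (P) the set $\mathcal R$ is open. The area $\alpha(x)>0$ of $\call^0_x$ is pluriharmonic on $\mathcal R$, being a fibre integral of $\omega$.

In a flow box take a collar whose cores bound small discs in the plaques on their \emph{outer} side. For this collar $U=V\cap\mathcal R$. By Proposition \ref{key}(b), each point of $X^0$ therefore has a neighbourhood which either misses $\mathcal R$ or lies in $\mathcal R$ up to a pluripolar set. As $X^0$ is connected, the closed set $X\setminus\mathcal R$ is locally pluripolar. So $-\alpha$ extends to a psh function on $X$, which must be constant.
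\end{proof}

\begin{proof}[Proof of Theorem \ref{sing}(b)]
Let $h$ be a foliated shell, and suppose that no leaf met by $h$ has an essential vanishing cycle. We shall extend $h$ to the bidisc. Put $z(t)=h(t,1)$. Locally in $t\in\Delta_{1+\eps}$ these points lie on a transversal, over which we form the holonomy cylinder. By the \emph{ring} we mean the set $1-\eps<|t|<1+\eps$.

\step{Step 1. The annuli of $h$ lift to imbedded annuli.}
The set of $t$ for which the loop $h(t,\partial\Delta)$ has trivial holonomy contains the ring. It is open, and it is closed by the identity theorem. So for every $t$ the map $h(t,\cdot)$ lifts to a map $H_t$ from $\{1-\eps<|s|<1+\eps\}$ to $\hL^0_{z(t)}$. The map $(t,s)\mapsto H_t(s)$ is a local biholomorphism into the surface lying over the curve $z(t)$. Hence a double point of one $H_t$ would persist for all nearby $t$, contrary to condition 1). Thus all the curves $c_t=H_t(\partial\Delta)$ are simple. Call $|s|<1$ their inner side. Locally in $t$ they are isotopic to the cores $\gamma_{z(t)}$ of one collar.

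\step{Step 2. Every $c_t$ bounds an inner disc in $\hL_{z(t)}$.}
Let $T$ be the set of $t$ for which this holds. By (T3) it contains the ring, where the disc is the lift of $h(t,\bar\Delta)$. By Proposition \ref{key}(a) it is open. Let $t$ be in the closure of $T$ and take a collar along $c_t$. For this collar $\hat U\neq\emptyset$, and hence $U\ne\emptyset$. The curve $c_t$ is a limit of null-homotopic loops and is not an essential vanishing cycle. So it bounds a disc in $\hL_{z(t)}$.

If this disc is inner, then $t\in T$. If it is outer, apply Proposition \ref{key}(a) to the reversed collar. It gives outer discs in $\hL^0_z$ for all $z$ in a dense open subset $U'$ of a neighbourhood of $z(t)$. The set $U$ is dense by Proposition \ref{key}(b), and the leaves through $U\cap U'$ are spheres. By our hypothesis $X$ is then compact. Lemma \ref{spheres} shows that $a$ is bounded on $U\cap U'$, and therefore on $U$ near $z(t)$. By Proposition \ref{key}(c) we again get $t\in T$. Hence $T=\Delta_{1+\eps}$.

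\step{Step 3. Extension.}
By Proposition \ref{key}(a) these discs form, locally in $t$, a holomorphic family with a meromorphic map to $X$. For smooth $\call$ the map is holomorphic. Sew them as in Subsection \ref{sew}, using the coordinate $s$ near the boundary. The resulting functions $\phi_t$ depend holomorphically on $t\in\Delta_{1+\eps}$. On the ring the disc is parametrized by $s$ itself, so $\phi_t(s)=s$ there. Therefore $\phi_t(s)=s$ for all $t$. This means that $(t,\zeta)$ identifies the family with a bidisc, to which $h$ extends meromorphically. After finitely many blow-ups inside $\Delta^2$ the extension is holomorphic. So $h(B)$ is a boundary in $X$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The two proofs above have now been completed for smooth $\call$, with $\hL_z=\hL^0_z$. It remains to compare vanishing cycles in $\call_z$ and in $\hL^0_z$. The covering $\hL^0_z\to\call_z$ is injective on $\pi_1$, so a vanishing cycle in $\hL^0_z$ projects to one in $\call_z$. Conversely, let $\gamma=\lim\gamma_k$ be a vanishing cycle in $\call_z$. Lift $\gamma$ and the null-homotopic loops $\gamma_k$ to $\hL^0_D$, starting from converging points. The lifts of the $\gamma_k$ are closed, are null-homotopic in their fibres, and converge to the lift of $\gamma$. The latter is closed because $\hL^0_D$ is Hausdorff. It is not null-homotopic, so it is a vanishing cycle in $\hL^0_z$. \qed

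\section{Singular Foliations.}

Here we prove Proposition \ref{key} in general.

\subsection{Fillings}

\begin{lem}\label{fill}
Let $W\to V'$ be a filling, with map $f:W\dashrightarrow X$ and indeterminacy set $J$. Then $W\setminus J$ imbeds in $\hL^0_D$, and each fibre $W_z$ imbeds in $\hL_z$, compatibly with the collar. In particular $V'\subset\hat U$. The set $V'\setminus U$ lies in the proper analytic set $\pi(J)$.
\end{lem}

\begin{proof}
We write $\pi$ also for the projection of $W$. The set $J$ has codimension at least two and misses the collar. So it is proper and finite over $V'$, and $\pi(J)$ is a proper analytic set. On $W\setminus J$ the map $f$ is a foliated local biholomorphism. It takes values in $X^0$: locally a vector field defining $\call$ is a multiple of the image of a non-vanishing vertical field, and the multiplier cannot vanish because $\Sigma$ has codimension at least two.

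The germs $\pi\circ f^{-1}$ define a lift $W\setminus J\to\hL^0_D$ extending the collar. By (T3) it is injective on the fibres over $V'\setminus\pi(J)$. Since it is a local biholomorphism over $V'$, it is injective everywhere.

The restriction $f|_{W_z}$ extends holomorphically to each $q\in J\cap W_z$. If its value at $q$ lies in $X^0$, the lift extends to $q$ as well. If the value lies in $\Sigma$, a small closed disc punctured at $q$ has closed image in $\hL^0_z$. A neighbourhood of $q$ in $W$ shows that this image is a vanishing end. So we get a holomorphic map $W_z\to\hL_z$. It is injective outside a finite set, hence injective.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}(a)]
Let $z\in\hat U$. The inner disc in $\hL_z$ contains finitely many added points. By definition and Lemma \ref{fill}, each of them is surrounded by an arbitrarily small collar which has a filling. Remove the small discs bounded by the cores of these collars. What remains is a compact subsurface of $\hL^0_z$, which we move to the nearby fibres by (P). Gluing in the small fillings, we obtain a filling of the given collar near $z$. Now apply Lemma \ref{fill}.
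\end{proof}

\subsection{Capping off the discs}
We use the following classical facts, see \cite{Ba} and \cite[Chapter 4]{BM}. The compact $1$-cycles of a complex manifold $Y$ form a reduced complex space $\mathcal C(Y)$ and are an analytic family over it. The incidence set $\{(C,y):y\in|C|\}$ is analytic and proper over $\mathcal C(Y)$. Supports and areas vary continuously. A set of cycles of bounded area, supported in a fixed compact set, is relatively compact in $\mathcal C(Y)$.

Fix $(z^*,\phi^*)\in V\times\mathcal F$ and $r\in(1/\rho,1)$. Put $\psi=(\phi^*)^{-1}$ and
\[
E=\phi^*(\{1\le|w|\le\infty\}),\qquad E^+=\phi^*(\{r<|w|\le\infty\}),\qquad G=\pp^1\setminus E .
\]
Choose a ball $V^*\Subset V$ around $z^*$ and $\mu>0$, with $1/\rho<r-\mu$ and $1+\mu<\rho$. If they are small enough, the map
\[
(\zeta,z,y)\longmapsto\big(\zeta,\ p(z,\psi(\zeta)+y)\big)
\]
is an open imbedding of $(E^+\cap G)\times V^*\times\Delta_\mu$ into $G\times X$. We use it to glue the \emph{cap} $E^+\times V^*\times\Delta_\mu$ to $G\times X$. The result is a complex manifold $Y$ with a projection $\zeta:Y\to\pp^1$. It is Hausdorff, because any two points with the same $\zeta$ lie in one of the two pieces.

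For $z\in U$ let $g_z$ be the map $p$ on $\Omega_z\cup(\{z\}\times A)$, written in the sewing coordinate. Put $y_z=\phi_z^{-1}-\psi$, which is holomorphic at $\infty$ and vanishes there. Let $U^*$ be the open set of $z\in U\cap V^*$ such that $y_z$ is defined on $E$ and $|y_z|<\mu$ there. For such $z$ the connected set $\phi_z(\{|w|\ge\rho\})$ misses $\partial G$, so $g_z$ is defined on $\bar G$. The formulas
\[
\zeta\mapsto(\zeta,g_z(\zeta))\ \text{ on }G,\qquad \zeta\mapsto(\zeta,z,y_z(\zeta))\ \text{ near }E
\]
then define a section of $Y\to\pp^1$. Its image is a compact curve $C_z$, which depends continuously on $z$.

The cycles of degree one over $\pp^1$ form an open and closed subset of $\mathcal C(Y)$. Each of them is a section plus curves in fibres over $G$. So it has a value $(\kappa(C),y(C))\in V^*\times\Delta_\mu$ at $\zeta=\infty$, and this value is holomorphic in $C$. Let $\mathcal C_0$ be the analytic set of cycles of degree one with $y(C)=0$. It contains $\mathcal U=\{C_z:z\in U^*\}$, and $\kappa(C_z)=z$.

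\begin{lem}\label{cap}
The closure $\mathcal M$ of $\mathcal U$ is an analytic set, and $\mathcal M\setminus\mathcal U$ is an analytic set of dimension less than $n$.
\end{lem}

\begin{proof}
Let $\mathcal B\subset\mathcal C_0$ be the set of cycles which meet the closed analytic subset $G\times\Sigma$ of $Y$. It is analytic by Remmert's proper mapping theorem, and it misses $\mathcal U$.

\step{Step 1. $\mathcal U$ is open in $\mathcal C_0$ and has pure dimension $n$.}
For $(z',c)$ near $(z,0)$, with $z\in U^*$ and $c\in\cc$, consider the section given by $g_{z'}(\zeta+c)$ on $G$ and by $(z',\phi_{z'}^{-1}(\zeta+c)-\psi(\zeta))$ near $E$. Its value at $\infty$ is $(z',c)$. For each $\zeta$ its differential in $(z',c)$ is invertible. So these sections identify a neighbourhood of $C_z$ with the product of $\pp^1$ and a ball. Every cycle of degree one in this neighbourhood is one of the sections, and it belongs to $\mathcal C_0$ only if $c=0$.

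\step{Step 2. $\mathcal U$ is closed in $\mathcal C_0\setminus\mathcal B$.}
Let $C_{z_k}\to C\in\mathcal C_0\setminus\mathcal B$. Then $z_k\to z=\kappa(C)$. Over a neighbourhood of $E$ the sections converge uniformly in the cap, so the corresponding parts of $\Omega_{z_k}$ stay in a compact part of the collar. The remaining parts of $p(\Omega_{z_k})$ have bounded area and stay in a compact subset of $X^0$, because $C$ misses $G\times\Sigma$. By Lemma \ref{closed}, $z\in U$, and so $\phi_{z_k}\to\phi_z$. Passing to the limit in the identity $\phi_{z_k}\circ(\psi+y_{z_k})=\mathrm{id}$ on $E$, we get $z\in U^*$. By continuity $C=C_z$.

\smallskip
Thus $\mathcal U$ is a union of connected components of $\mathcal C_0\setminus\mathcal B$. Hence $\mathcal M$ is a union of $n$-dimensional irreducible components of $\mathcal C_0$, none of them contained in $\mathcal B$, and $\mathcal M\setminus\mathcal U=\mathcal M\cap\mathcal B$.
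\end{proof}

Choose a neighbourhood $\mathcal N$ of $(z^*,\phi^*)$ in $V\times\mathcal F$ such that, for $(z,\phi)\in\mathcal N$, the point $z$ stays in a compact subset of $V^*$ and $|\phi^{-1}-\psi|\le\mu/2$ on $E^+$. Suppose that $z\in U$ and $(z,\phi_z)\in\mathcal N$. Then $z\in U^*$. By disc-convexity $C_z$ lies in a fixed compact subset of $Y$. By the taming condition, and by Cauchy's estimates in the cap, its area is at most $\mathrm{const}\cdot(1+a(z))$. Therefore, for every $m$,
\begin{equation}\label{cpt}
\{C_z:\ z\in U,\ (z,\phi_z)\in\mathcal N,\ a(z)\le m\}\ \text{ is relatively compact in }\mathcal M .
\end{equation}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition \ref{key}(b)]
Let $F$ be the set of points of $V\setminus U$ which are limits of sequences $z_k\in U$ with $a(z_k)$ bounded. Cover $V\times\mathcal F$ by countably many neighbourhoods $\mathcal N$ as above. For such a sequence, compactness of $\mathcal F$ gives a subsequence with $(z_k,\phi_{z_k})$ in one of them. By \eqref{cpt}, $\lim z_k\in\kappa(\mathcal M\setminus\mathcal U)$ for the corresponding $\mathcal M$. By Lemma \ref{cap}, $F$ is thus contained in a countable union of locally closed submanifolds of positive codimension.

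Take a psh function $v\not\equiv-\infty$ on $V$ which equals $-\infty$ on $F$. Since $u\le b$, the function $u+v$ tends to $-\infty$ at every point of $V\cap\partial U$. Extended by $-\infty$ outside $U$, it is psh on $V$ and not identically $-\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}(c)]
By (b) and Lemma \ref{koebe}, $\phi_z$ is defined and holomorphic for all $z\in V$. Apply the construction to $(z^*,\phi^*)=(z^0,\phi_{z^0})$. Take a ball $V'\ni z^0$ such that $(z,\phi_z)\in\mathcal N$ for $z\in V'$ and $a$ is bounded on $U\cap V'$. Since $\mathcal U$ is dense in $\mathcal M$, \eqref{cpt} shows that $\kappa:\mathcal M\to V^*$ is proper over $V'$. By Remmert's theorem the set
\[
\Gamma=\{(\kappa(C),\zeta,x):\ C\in\mathcal M,\ \kappa(C)\in V',\ (\zeta,x)\in|C|\cap(G\times X)\}
\]
is analytic in $V'\times G\times X$. It is the closure of the graph of $(z,\zeta)\mapsto g_z(\zeta)$ over $(U\cap V')\times G$. By disc-convexity it is proper over $V'\times G$. So this map extends meromorphically to $V'\times G$. Together with the map $p(z,\phi_z^{-1}(\zeta))$ on the collar, it gives a foliated meromorphic map on the family of discs
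\[
W=\{(z,\zeta):\ z\in V',\ \zeta\notin\phi_z(\{\rho\le|w|\le\infty\})\}.
\]
The zero divisor of its Jacobian, closed up across the indeterminacy set, misses the collar. If it were not empty, it would be proper and finite over $V'$, and hence would project onto $V'$. But over $U$ the map is a local biholomorphism. So the divisor is empty, $W$ is a filling, and $z^0\in\hat U$ by Lemma \ref{fill}.
\end{proof}

This completes the proof of Theorem \ref{sing}.

\section{An Example and an Open Question.}\label{exmp}

\subsection{A shell without a vanishing cycle}
The hypothesis in Theorem \ref{sing}(b) cannot be dropped. The threefold below is a family of ruled surfaces degenerating to a union of two Hopf surfaces. Degenerations with Hopf components go back, as far as we recall, to Persson \cite{P}, and we do not claim that the manifold itself is new.

\begin{prop}
There exist a disc-convex threefold $X$, a smooth foliation by curves on $X$ with a pluriclosed taming form, and a point $z^0$, such that:

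{\sl i)} all leaves passing near $z^0$ are simply connected;

{\sl ii)} every transversal through $z^0$ contains an imbedded disc $\delta\ni z^0$ such that $\bigcup_{z\in\delta}\call_z$ contains an imbedded foliated shell.
\end{prop}

\begin{proof}
Let $\tilde X$ be obtained from $\{(x,y,w)\in\cc^2\times\pp^1:|xy|<1\}$ by removing the lines $\{x=0,w=0\}$ and $\{y=0,w=\infty\}$. Put
\[
g(x,y,w)=(2x,\,y/2,\,2w),\qquad \lambda=\frac{|x|^2+|w|^2}{1+|yw|^2}.
\]
The function $\lambda$ is continuous and positive on $\tilde X$, and tends to $0$ and $\infty$ at the removed lines. It satisfies $\lambda\circ g=4\lambda$ and $|x|^2\le\lambda\le|y|^{-2}$. So $g$ acts freely and properly, and the sets $\{1\le\lambda\le4,\ |xy|\le c\}$ are compact for $c<1$. Hence $xy$ is a proper holomorphic map from $X=\tilde X/\langle g\rangle$ to $\Delta$. By the maximum principle $X$ is disc-convex.

The fibres of $(x,y)$ descend to a smooth foliation $\call$. The leaf over $(x,y)$ is $\pp^1$ if $xy\ne0$, and is $\cc$ if exactly one of $x,y$ vanishes. So (i) holds at $z^0=[0,1,1]$.

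The Hopf form $\omega_H(x,w)=i(dx\wedge d\bar x+dw\wedge d\bar w)/(|x|^2+|w|^2)$ is pluriclosed on $\cc^2\setminus\{0\}$, and $\int_Bd^c\omega_H\neq0$. For $w\ne0,\infty$ define the $g$-invariant pluriclosed form
\begin{align*}
\omega&=\omega_H(x,w)+\omega_H(y,1/w)-i\,\frac{dw\wedge d\bar w}{|w|^2}\\
&=\omega_H(x,w)+i\,\frac{|w|^2\,dy\wedge d\bar y-|y|^2\,dw\wedge d\bar w}{1+|yw|^2}.
\end{align*}
The second expression shows that $\omega$ is smooth along $w=0$. By the symmetry $(x,y,w)\mapsto(y,x,1/w)$ it is smooth along $w=\infty$. On the leaves it equals
\[
\frac{1-|xy|^2}{(|x|^2+|w|^2)(1+|yw|^2)}\;i\,dw\wedge d\bar w ,
\]
so, using the symmetry once more, it tames $\call$.

For small $r>0$ the map $h(t,s)=[rt,1,rs]$ is a foliated imbedding of $B^\eps$. Its image lies in the leaves over $\{|x|<2r,\ y=1\}$, and any transversal through $z^0$ contains a disc lying over this set. The form $h^*\omega$ differs from $\omega_H$ by a closed form. Hence $\int_Bd^ch^*\omega\ne0$, and $h$ is a shell.
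\end{proof}

\subsection{An open question}
Our arguments do not decide whether the pointwise converse of Theorem \ref{sing}(a) holds on compact manifolds. By Theorem \ref{sing}(b), a positive answer to the following question would give it.

\begin{quest}
Let $X$ be compact and let $\call$ be tamed by a pluriclosed form. Is the set of points $z$ such that $\hL_z$ contains an essential vanishing cycle closed in $X^0$?
\end{quest}

\end{document}
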